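# A short proof of the Benaych-Georges–Cabanal-Duvillard theorem on sums of localized rank-one matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges and Cabanal-Duvillard extended the Marchenko-Pastur theorem to infinitely divisible random matrices built from exchangeable, possibly localized, vectors. We give a short proof of their full statement: almost sure convergence, continuity of the limit, moment formula and exponential moments. The joint cumulants of the entries can be read off the Fourier transform of the model, and they show that every cumulant of the trace of a power grows at most linearly with the dimension. This one computation gives both the limit moments and the almost sure convergence. No hypergraphs, trace exponential inequality or concentration of measure are needed.

## 1. Introduction

Sums of independent rank-one matrices were studied by Marchenko and Pastur in their 1967 article [13]. It deals with the $N\times N$ matrix

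$$\frac1N\sum_{j=1}^{p}X_j\,U_N^j(U_N^j)^*,\tag{1}$$

where the weights $X_j$ and the column vectors $U_N^j$ form two independent i.i.d. sequences. If $p/N$ converges and the low moments of the vectors resemble those of a Gaussian vector, the spectral law of (1) has a limit which ignores the law of the vectors. This universality holds for wide classes of vectors, see for instance Pajor and Pastur [15]. It fails when a few entries carry a sizeable part of the norm, as in the heavy-tailed model of Belinschi, Dembo and Guionnet [3].

Benaych-Georges and Cabanal-Duvillard [5] found a general framework for such *localized* vectors. When $p$ is a Poisson variable, the matrix (1) is infinitely divisible, and the construction extends to give a matrix ensemble for each infinitely divisible law $\mu$ on $\mathbb R$. Their key theorem says that its spectral law tends to a law $\Lambda_\Gamma(\mu)$, where $\Gamma$ records the limit moments of the vector. For vectors uniform on the sphere, $\Lambda_\Gamma$ is the Bercovici-Pata bijection, as each of them had shown before [4, 8]. The spectral limits obtained in [5] for heavy tails, exploding moments and Brownian vectors are derived from this theorem.

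The original proof uses three separate tools before a final truncation of the large jumps:

- (a) the mean moments are computed through an approximating array, colorings of quotient graphs and hypergraphs;
- (b) their growth is controlled by applying the Golden-Thompson inequality to an auxiliary matrix model;
- (c) almost sure convergence comes from an extension of a concentration theorem of [8] for matrix Lévy processes.

The purpose of this paper is to do without all three. We start from an exact formula for the joint cumulants of the entries of the matrix $M$ (Lemma 4.1). Since a connected graph has at most one more vertex than it has edges, it implies that all cumulants of $\operatorname{Tr}M^k$ are $O(N)$ (Lemma 4.2). The first cumulant replaces (a), and the second and fourth replace (c). The limit moments appear as sums over closed walks on trees, and a direct count of these walks replaces (b). The truncation is that of [4, 5]. We do not recover the exponential rate of concentration of [5], which is not part of the theorem.

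The ingredients have precedents. For the spherical model with bounded jumps, Benaych-Georges [4] obtained almost sure convergence by moments. Gabriel [9] recovered convergence in probability for the models of [4, 8] without concentration, within his theory of permutation-invariant matrices. Krajewski, Tanasa and Vu [11] derived the semicircle law from bounds on the joint cumulants of the entries. Walks on trees were used for exploding moments by Zakharevich [17], and by Noiry [14], who proved convergence in probability for covariance matrices with i.i.d. entries. Bounds on the number of such walks, of the kind given in Lemma 3.1, go back to Bauer and Golinelli [2, Section 5]. The first step of Lemma 4.2 is a case of the Leonov-Shiryaev formula [12]. Our contribution is to combine these ideas into a proof of the whole theorem of [5]. None of the results just mentioned is assumed.

Section 2 presents the model and the theorem. Section 3 contains two lemmas on trees, and Section 4 the proof. The textbook facts that we use are stated in an appendix.

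## 2. The main result

### 2.1. The matrix ensembles

Let $U_N$ be a random column vector of $\mathbb C^N$ with moments of all orders. Real vectors are a particular case. We set $u=U_N/\sqrt N$ and denote its entries by $u_1,\dots,u_N$. Let $\mu$ be an infinitely divisible law on $\mathbb R$, with Fourier transform $e^{\Psi_\mu}$. The ensemble $\mathbb P_{U_N}^{(\mu)}$ of [5] is the law of a Hermitian matrix $M$ such that

$$\mathbb E\,e^{i\operatorname{Tr}(AM)}=\exp\big(N\,\mathbb E\,\Psi_\mu(u^*Au)\big)\qquad\text{for all Hermitian }A.\tag{2}$$

Let us recall why it exists.

**2.1.1. Compound Poisson laws.** Suppose that $\Psi_\mu(\xi)=\int(e^{i\xi x}-1)\,\nu(dx)$, where $\nu$ has finite mass $\lambda$. Then (2) holds for

$$M=\sum_{j=1}^{P}X_j\,u^j(u^j)^*,\tag{3}$$

where $P$ is Poisson with mean $N\lambda$, the $X_j$ have law $\nu/\lambda$, the $u^j$ are copies of $u$, and all are independent. This matrix has rank at most $P$.

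**2.1.2. Arbitrary laws.** The functions $n(e^{\Psi_\mu/n}-1)$ are compound Poisson exponents, with $\nu=n\mu^{*1/n}$. They tend to $\Psi_\mu$ and are dominated by $|\Psi_\mu(\xi)|=O(1+\xi^2)$. By dominated convergence and Lévy's continuity theorem, the right side of (2) is therefore the Fourier transform of a law.

### 2.2. Limit of the empirical spectral law

The following is the hypothesis of [5], written in terms of $u$.

**Hypothesis 2.1.** a) For each $N$, the entries of $u$ are exchangeable and have moments of all orders.

b) For any fixed indices $a_1,b_1,\dots,a_p,b_p$ taking exactly $d$ distinct values, as $N\to\infty$,

$$\mathbb E\big[u_{a_1}\overline{u_{b_1}}\cdots u_{a_p}\overline{u_{b_p}}\big]=O(N^{-d}).\tag{4}$$

Moreover, there are a function $\Gamma$ and a constant $C$ such that, for all positive integers $d,n_1,\dots,n_d$,

$$\lim_{N\to\infty}N^d\,\mathbb E\big[|u_1|^{2n_1}\cdots|u_d|^{2n_d}\big]=\Gamma(n_1,\dots,n_d)\le C^{\,n_1+\dots+n_d}.\tag{5}$$

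The function $\Gamma$ is thus symmetric and nonnegative.

The moment formula requires some notation. We regard $[k]=\{1,\dots,k\}$ as a cycle, with $0$ identified with $k$. Its set of partitions is $\operatorname{Part}(k)$, and $\pi(\ell)$ is the block of $\pi$ containing $\ell$. For $\pi,\tau\in\operatorname{Part}(k)$, consider the closed walk

$$\tau(0)\to\pi(1)\to\tau(1)\to\pi(2)\to\cdots\to\pi(k)\to\tau(k)\tag{6}$$

on the disjoint union $\pi\sqcup\tau$. Let $G(\pi,\tau)$ be the bipartite graph that it traces, without orientations or multiplicities. For $J\in\pi$, let $\Gamma(J,\tau)$ be the value of $\Gamma$ at the list of the nonzero numbers $|J\cap W|$, $W\in\tau$. We set

$$f_\Gamma(\pi)=\sum_{\substack{\tau\in\operatorname{Part}(k)\\ G(\pi,\tau)\text{ is a tree}}}\ \prod_{J\in\pi}\Gamma(J,\tau).\tag{7}$$

The *connected components* of $\pi$ are its restrictions to the blocks of the finest non-crossing partition coarser than $\pi$. To apply $f_\Gamma$ to a partition of a subset of $[k]$, we renumber that subset increasingly.

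Finally, $L(M)$ denotes the empirical spectral law of $M$, and $c_p(\mu)$ the $p$-th classical cumulant of $\mu$.

**Theorem 2.2** (Benaych-Georges and Cabanal-Duvillard [5, Section 2.2]). *Assume Hypothesis 2.1. Let $\mu$ be any infinitely divisible law and, for each $N$, let $M_N$ have law $\mathbb P_{U_N}^{(\mu)}$.*

*a) Whatever the joint law of the $M_N$, almost surely $L(M_N)$ converges weakly to a deterministic law $\Lambda_\Gamma(\mu)$, determined by $\mu$ and $\Gamma$.*

*b) The map $(\mu,\Gamma)\mapsto\Lambda_\Gamma(\mu)$ is continuous, for weak convergence of laws and pointwise convergence of $\Gamma$.*

*c) If $\mu$ has moments of all orders, so does $\Lambda_\Gamma(\mu)$, and its $k$-th moment is*

$$m_k=\sum_{\pi\in\operatorname{Part}(k)}f_\Gamma(\pi)\prod_{J\in\pi}c_{|J|}(\mu).\tag{8}$$

*The function $f_\Gamma$ is nonnegative and multiplicative over connected components.*

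*d) If the Lévy measure of $\mu$ is compactly supported, then $\int e^{t|x|}\Lambda_\Gamma(\mu)(dx)<\infty$ for all $t>0$.*

**Remark 2.3.** The coefficients (7) are those of [5, Section 6.1]. There, $\tau$ is a partition of the edges $\ell\to\ell+1$ of the cycle, subject to the condition that a hypergraph $H(\pi,\tau)$ has no cycle. Label each edge by its origin $\ell$. The hyperedge attached to $W\in\tau$ consists of the blocks $\pi(\ell)$ and $\pi(\ell+1)$ for $\ell\in W$, which are the neighbours of $W$ in $G(\pi,\tau)$. So the cycles of $H(\pi,\tau)$ are, by their definition, those of the connected graph $G(\pi,\tau)$. The arguments of $\Gamma$ in [5] count the edges of $W$ leaving $J$, and there are $|J\cap W|$ of them.

## 3. Preliminaries for the proof of Theorem 2.2: walks on trees

Let $B_k=|\operatorname{Part}(k)|$ be the Bell numbers, so that $\sum_{k\ge0}B_kt^k/k!=\exp(e^t-1)$.

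**Lemma 3.1.** *At most $4^kB_k$ pairs $(\pi,\tau)\in\operatorname{Part}(k)^2$ are such that $G(\pi,\tau)$ is a tree.*

**Proof.** Root the tree at $\tau(0)$. Since the walk (6) is closed, exactly $k$ of its $2k$ steps move away from the root. Record which steps these are (at most $4^k$ possibilities) and their partition according to the vertex of arrival (at most $B_k$ possibilities).

From this record one can redraw the walk step by step, up to the names of the vertices. A step towards the root leads to the parent of the current vertex, which is already drawn. A step away from the root leads to the same vertex as the earlier steps of its class. If there are none, it leads to a new vertex, because every vertex other than the root is first reached from its parent.

The coincidences between the positions of the walk at odd times give $\pi$, and those at even times give $\tau$. ∎

**Lemma 3.2.** *If $\pi$ has connected components $\pi_1,\dots,\pi_q$, then $f_\Gamma(\pi)=f_\Gamma(\pi_1)\cdots f_\Gamma(\pi_q)$.*

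**Proof.** Suppose $q\ge2$. A non-crossing partition has a block which is an interval, and adding or removing such a block creates no crossing. Hence one component of $\pi$ lives on an interval $I$, and the others are the components of $\pi|_{I^c}$. By induction, it suffices to prove that $f_\Gamma(\pi)=f_\Gamma(\pi|_I)f_\Gamma(\pi|_{I^c})$. As (7) is invariant under rotation of the cycle, we may take $I=[j]$.

Suppose that $G(\pi,\tau)$ is a tree, and cut the walk (6) after $2j$ steps. The two pieces visit no common block of $\pi$, so they trace subtrees with no common edge. Such subtrees share at most one vertex, since the path between two common vertices would lie in both. Both contain $\tau(j)$ and $\tau(k)$. Therefore $\tau(j)=\tau(k)$, and no other block of $\tau$ meets both $I$ and $I^c$. So the two subtrees are $G(\pi|_I,\tau|_I)$ and $G(\pi|_{I^c},\tau|_{I^c})$, and $\tau$ is recovered from its two restrictions by merging the blocks of $j$ and $k$.

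Conversely, given partitions of $I$ and $I^c$ which yield trees, this merging glues the two trees at one vertex, and so yields a tree. This bijection does not change the numbers $\Gamma(J,\tau)$. ∎

## 4. Proof of Theorem 2.2

We assume Hypothesis 2.1 and write $M=M_N$. Cumulants of random variables are denoted by $\kappa_p$ (Section 5.1), and $(\gamma,\sigma)$ is the Lévy pair of $\mu$ (Section 5.2). We write $\operatorname{dist}$ for the Lévy distance between laws (Section 5.3).

### 4.1. Cumulants of the traces in the case with moments

In this subsection, $\mu$ has moments of all orders and $c_p=c_p(\mu)$.

**Lemma 4.1.** *The entries of $M$ have moments of all orders, and*

$$\kappa_p(M_{a_1b_1},\dots,M_{a_pb_p})=N\,c_p\,\mathbb E\big[u_{a_1}\overline{u_{b_1}}\cdots u_{a_p}\overline{u_{b_p}}\big].\tag{9}$$

**Proof.** Let $A$ be Hermitian. By (2), the logarithm of the Fourier transform of $\operatorname{Tr}(AM)$ is $t\mapsto N\,\mathbb E\,\Psi_\mu(t\,u^*Au)$. The derivatives of $\Psi_\mu$ grow at most linearly and $u$ has all its moments, so we may differentiate any number of times under the expectation. Hence $\operatorname{Tr}(AM)$ has all its moments, and the identity

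$$\kappa_p\big(\operatorname{Tr}(A_1M),\dots,\operatorname{Tr}(A_pM)\big)=N\,c_p\,\mathbb E\prod_{j=1}^p u^*A_ju$$

holds for $A_1=\dots=A_p=A$. Both sides are symmetric and multilinear. The identity therefore extends by polarization to all Hermitian $A_j$, and by complex linearity to all matrices. Elementary matrices give (9). ∎

**Lemma 4.2.** *For all $k,r\ge1$, the sequence $\frac1N\kappa_r(\operatorname{Tr}M^k)$ has a finite limit. For $r=1$, the limit is the number $m_k$ of (8).*

**Proof.** *Step 1: expansion.* Let $T=\operatorname{Tr}M^k$. Let $S$ be the disjoint union of $r$ copies of the cycle $[k]$, and let $\ell-1$ denote the predecessor of $\ell$ on its cycle. Then

$$T^r=\sum_{a:S\to[N]}\ \prod_{\ell\in S}M_{a(\ell-1)\,a(\ell)}.$$

By the moment-cumulant formula (15) and by (9), $\mathbb E\,T^r$ is the sum, over the partitions $\pi$ of $S$, of

$$w(\pi)=\sum_{a:S\to[N]}\ \prod_{J\in\pi}\Big(N\,c_{|J|}\,\mathbb E\prod_{\ell\in J}u_{a(\ell-1)}\overline{u_{a(\ell)}}\Big).\tag{10}$$

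Join two cycles whenever a block of $\pi$ meets both. This groups the $r$ cycles into clusters. Call $\pi$ *linking* if there is only one cluster, and let $K_r$ be the sum of $w(\pi)$ over the linking partitions. The expression (10) factorizes over the clusters, so for every $r$,

$$\mathbb E\,T^r=\sum_{\rho\in\operatorname{Part}(r)}\ \prod_{V\in\rho}K_{|V|}.$$

These are the relations which define the cumulants of $T$. Thus $\kappa_r(T)=K_r$.

*Step 2: powers of $N$.* Fix a linking $\pi$, and sort the maps $a$ in (10) according to the partition $\tau$ of $S$ into their level sets. Each $\tau$ comes from $N(N-1)\cdots(N-|\tau|+1)$ maps, which contribute equally by exchangeability.

Let $G$ be the graph on $\pi\sqcup\tau$ traced by the $r$ closed walks (6), one for each cycle. It is connected because $\pi$ is linking. The degree $d_J$ of a vertex $J\in\pi$ is the number of distinct indices in the factor of (10) attached to $J$. By (4), this factor is $O(N^{1-d_J})$. Now $G$ has $v=|\pi|+|\tau|$ vertices and $e=\sum_{J\in\pi}d_J$ edges, so the contribution of $\tau$ to $w(\pi)$ is

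$$O(N^{v-e}).$$

If $G$ is not a tree, then $v\le e$ and this contribution is $O(1)$.

If $G$ is a tree, then $v-e=1$, and each closed walk crosses each edge equally often in the two directions. Write $a(W)$ for the value of $a$ on $W\in\tau$. In the factor attached to $J$, each step $W\to J$ brings one $u_{a(W)}$, and each step $J\to W$ brings one $\overline{u_{a(W)}}$. There are $|J\cap W|$ steps of the second kind, hence also of the first. By (5), the factor equals

$$N\,c_{|J|}\,\mathbb E\prod_{W\in\tau}|u_{a(W)}|^{2|J\cap W|}=N^{1-d_J}\big(c_{|J|}\,\Gamma(J,\tau)+o(1)\big).$$

The number of pairs $(\pi,\tau)$ does not depend on $N$, so

$$\frac1N\kappa_r(T)\longrightarrow\sum_{\pi\text{ linking}}\ \sum_{\tau:\ G\text{ is a tree}}\ \prod_{J\in\pi}c_{|J|}\,\Gamma(J,\tau).$$

For $r=1$, every $\pi$ is linking and this sum is $m_k$. ∎

Linear growth of cumulants is enough to control deviations. Indeed, let $Y_N$ be real variables with $\mathbb EY_N/N\to y$, whose second and fourth cumulants are $O(N)$. Then

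$$\mathbb E(Y_N-\mathbb EY_N)^4=\kappa_4(Y_N)+3\kappa_2(Y_N)^2=O(N^2),$$

and Markov's inequality gives

$$\mathbb P\big(|Y_N/N-y|>\delta\big)=O(N^{-2})\qquad\text{for each }\delta>0.\tag{11}$$

This applies to $\operatorname{Tr}M^k$, with $y=m_k$. It also applies, with $y=\lambda$, to a Poisson variable of mean $N\lambda$, all of whose cumulants equal $N\lambda$.

### 4.2. Convergence in the case of a compactly supported Lévy measure

**Proposition 4.3.** *Suppose that $\sigma$ has compact support. Then exactly one law $\Lambda_\Gamma(\mu)$ has the moments (8). It has exponential moments of all orders, and*

$$\mathbb P\big(\operatorname{dist}(L(M),\Lambda_\Gamma(\mu))>\delta\big)=O(N^{-2})\qquad\text{for each }\delta>0.\tag{12}$$

**Proof.** By (17), there is a constant $D$ such that $|c_p(\mu)|\le D^p$ for all $p$. By (5), each product in (7) is at most $C^k$. Lemma 3.1 then gives $|m_k|\le(4CD)^kB_k$. With $m_0=1$, we get

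$$\sum_{k\ge0}|m_k|\frac{t^k}{k!}\le\exp\big(e^{4CDt}-1\big)\qquad(t>0).\tag{13}$$

By Lemma 4.2, the moments of the mean law $\mathbb EL(M)$ tend to the $m_k$. By the method of moments (M2), exactly one law $\Lambda_\Gamma(\mu)$ has these moments. The integral of $\cosh(tx)$ against this law is bounded by (13), which gives the exponential moments.

Fix $\delta>0$. There is an integer $n$ such that any finitely supported law whose first $n$ moments are within $1/n$ of $m_1,\dots,m_n$ lies within distance $\delta$ of $\Lambda_\Gamma(\mu)$. Otherwise a sequence of counterexamples would contradict (M2). So (12) follows from (11) applied to $\operatorname{Tr}M,\dots,\operatorname{Tr}M^n$. ∎

### 4.3. Extension to arbitrary laws, continuity and moments of the limit

Let $\mu$ now be any infinitely divisible law. For $R\ge1$, take the continuous cutoff $h_R(x)=\min\big(1,(|x|-R)_+\big)$ and set

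$$\nu_R(dx)=h_R(x)\frac{1+x^2}{x^2}\,\sigma(dx),\qquad\varepsilon_R=\varepsilon_R(\mu)=\nu_R(\mathbb R).$$

Since $\sigma$ is finite, $\varepsilon_R\to0$ as $R\to\infty$. Let $\mu_R$ be the infinitely divisible law with Lévy pair

$$\Big(\gamma-\int\frac{h_R(x)}{x}\,\sigma(dx),\ \ (1-h_R)\,\sigma\Big).$$

Proposition 4.3 applies to $\mu_R$, and by (16),

$$\Psi_\mu(\xi)=\Psi_{\mu_R}(\xi)+\int(e^{i\xi x}-1)\,\nu_R(dx).$$

**Proof of a).** By (2) and (3), $M$ has the law of a sum $M'+M''$, where $M'$ has law $\mathbb P_{U_N}^{(\mu_R)}$ and the rank of $M''$ is at most a Poisson variable $P$ of mean $N\varepsilon_R$. The rank inequality (18) gives $\operatorname{dist}(L(M'+M''),L(M'))\le P/N$. Applying (12) to $M'$ and (11) to $P$, we obtain

$$\mathbb P\big(\operatorname{dist}(L(M),\Lambda_\Gamma(\mu_R))>\varepsilon_R+\delta\big)=O(N^{-2})\qquad\text{for each }\delta>0.\tag{14}$$

For two values $R,R'$ and for $N$ large, with positive probability neither of the two corresponding events occurs. As $\delta$ is arbitrary, the triangle inequality gives

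$$\operatorname{dist}\big(\Lambda_\Gamma(\mu_R),\Lambda_\Gamma(\mu_{R'})\big)\le\varepsilon_R+\varepsilon_{R'}.$$

By completeness, $\Lambda_\Gamma(\mu_R)$ has a limit $\Lambda_\Gamma(\mu)$ as $R\to\infty$. This limit is determined by $\mu$ and $\Gamma$, and it satisfies

$$\operatorname{dist}\big(\Lambda_\Gamma(\mu_R),\Lambda_\Gamma(\mu)\big)\le\varepsilon_R(\mu).$$

Taking $R$ large in (14), we see that (12) holds for $\mu$. The Borel-Cantelli lemma concludes. ∎

**Proof of b).** Let $(\mu^n,\Gamma^n)\to(\mu,\Gamma)$, where each of the functions $\Gamma^n,\Gamma$ arises from Hypothesis 2.1, with its own constant $C$. Fix $R$. The Lévy pairs converge and $h_R$ is continuous, so $\varepsilon_R(\mu^n)\to\varepsilon_R(\mu)$. For the same reasons, and because $1-h_R$ has compact support, (17) gives $c_p(\mu^n_R)\to c_p(\mu_R)$ for all $p$.

Each moment (8) is a polynomial in finitely many cumulants and values of $\Gamma$. Hence the moments of $\Lambda_{\Gamma^n}(\mu^n_R)$ tend to those of $\Lambda_\Gamma(\mu_R)$. By (13) and (M2), the laws themselves converge. The last inequality in the proof of a) then yields

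$$\limsup_{n\to\infty}\ \operatorname{dist}\big(\Lambda_{\Gamma^n}(\mu^n),\Lambda_\Gamma(\mu)\big)\le2\varepsilon_R(\mu),$$

and we let $R\to\infty$. ∎

**Proof of c) and d).** Suppose that $\mu$ has moments of all orders. The mean law $\mathbb EL(M)$ tends to $\Lambda_\Gamma(\mu)$ by a), and its moments tend to the $m_k$ by Lemma 4.2. By (M1), the $m_k$ are the moments of $\Lambda_\Gamma(\mu)$. The function $f_\Gamma$ is nonnegative by (7) and multiplicative by Lemma 3.2. This proves c).

If $\sigma$ has compact support, then $\mu_R=\mu$ for $R$ large. So $\Lambda_\Gamma(\mu)$ is the law given by Proposition 4.3, which proves d). ∎

**Remark 4.4.** When $\mu$ has moments of all orders, Lemma 4.2 also shows that $(\operatorname{Tr}M^k-\mathbb E\operatorname{Tr}M^k)/\sqrt N$ tends in law to a possibly degenerate Gaussian variable: its variance converges and its higher cumulants tend to zero. For Wigner matrices with exploding moments, fluctuations on this scale were obtained by Benaych-Georges, Guionnet and Male [6].

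## 5. Appendix

### 5.1. Cumulants

The joint cumulants of complex random variables with moments of all orders are defined recursively by

$$\mathbb E[Y_1\cdots Y_p]=\sum_{\pi\in\operatorname{Part}(p)}\ \prod_{J\in\pi}\kappa_{|J|}(Y_\ell,\ \ell\in J).\tag{15}$$

They are symmetric and multilinear. We write $\kappa_p(Y)=\kappa_p(Y,\dots,Y)$. If $Y$ is real and $t\mapsto\log\mathbb Ee^{itY}$ is smooth near $0$, then $Y$ has all its moments, and the $p$-th derivative of this function at $0$ is $i^p\kappa_p(Y)$.

### 5.2. Infinitely divisible laws

These laws correspond bijectively to *Lévy pairs* $(\gamma,\sigma)$, with $\gamma$ real and $\sigma$ a finite positive measure, through the formula

$$\Psi_\mu(\xi)=i\gamma\xi+\int\Big(e^{i\xi x}-1-\frac{i\xi x}{1+x^2}\Big)\frac{1+x^2}{x^2}\,\sigma(dx).\tag{16}$$

The integrand equals $-\xi^2/2$ at $x=0$, and it is $O(1+\xi^2)$ uniformly in $x$. The Lévy measure is compactly supported exactly when $\sigma$ is. Weak convergence of infinitely divisible laws is equivalent to the convergence of $\gamma$ and of $\int g\,d\sigma$ for all bounded continuous $g$ [10, §19].

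If $\mu$ has moments of all orders, so does $\sigma$ [16, Section 25]. Differentiating (16), one then sees that $\Psi_\mu$ is smooth, that each of its derivatives of order at least two is bounded, and that

$$c_1(\mu)=\gamma+\int x\,\sigma(dx),\qquad c_p(\mu)=\int x^{p-2}(1+x^2)\,\sigma(dx)\quad(p\ge2).\tag{17}$$

### 5.3. Weak convergence, rank and moments

The Lévy distance is a complete metric for the weak convergence of laws on $\mathbb R$ [10, §9]. It is bounded by the uniform distance between distribution functions. By the rank inequality [1, Theorem A.43], for $N\times N$ Hermitian matrices $A$ and $B$,

$$\operatorname{dist}\big(L(A),L(B)\big)\le\frac{\operatorname{rank}(A-B)}{N}.\tag{18}$$

Let $\rho_n$ be laws whose $k$-th moments tend to a finite number $m_k$, for each $k$. We use the method of moments in the following form [7, Sections 25 and 30].

**(M1)** If $\rho_n$ converges weakly, its limit has moments $m_k$.

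**(M2)** If $\sum_k|m_k|t^k/k!<\infty$ for some $t>0$, then exactly one law has moments $m_k$, and $\rho_n$ converges weakly to it.

## References

[1] Z. Bai, J. W. Silverstein, *Spectral analysis of large dimensional random matrices*, 2nd ed., Springer, 2010.

[2] M. Bauer, O. Golinelli, Random incidence matrices: moments of the spectral density, *J. Stat. Phys.* 103 (2001), 301–337.

[3] S. Belinschi, A. Dembo, A. Guionnet, Spectral measure of heavy tailed band and covariance random matrices, *Comm. Math. Phys.* 289 (2009), 1023–1055.

[4] F. Benaych-Georges, Classical and free infinitely divisible distributions and random matrices, *Ann. Probab.* 33 (2005), 1134–1170.

[5] F. Benaych-Georges, T. Cabanal-Duvillard, Marchenko-Pastur theorem and Bercovici-Pata bijections for heavy-tailed or localized vectors, *ALEA* 9 (2012), 685–715. Section numbers refer to arXiv:1204.5154.

[6] F. Benaych-Georges, A. Guionnet, C. Male, Central limit theorems for linear statistics of heavy tailed random matrices, *Comm. Math. Phys.* 329 (2014), 641–686.

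[7] P. Billingsley, *Probability and measure*, 3rd ed., Wiley, 1995.

[8] T. Cabanal-Duvillard, A matrix representation of the Bercovici-Pata bijection, *Electron. J. Probab.* 10 (2005), 632–661.

[9] F. Gabriel, Combinatorial theory of permutation-invariant random matrices II: cumulants, freeness and Lévy processes, arXiv:1507.02465.

[10] B. V. Gnedenko, A. N. Kolmogorov, *Limit distributions for sums of independent random variables*, Addison-Wesley, 1954.

[11] T. Krajewski, A. Tanasa, D. L. Vu, Wigner law for matrices with dependent entries: a perturbative approach, arXiv:1609.01873.

[12] V. P. Leonov, A. N. Shiryaev, On a method of calculation of semi-invariants, *Theory Probab. Appl.* 4 (1959), 319–329.

[13] V. A. Marchenko, L. A. Pastur, Distribution of eigenvalues for some sets of random matrices, *Mat. Sb.* 72 (1967), 507–536.

[14] N. Noiry, Spectra of Wishart matrices with size-dependent entries, arXiv:1710.06355.

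[15] A. Pajor, L. Pastur, On the limiting empirical measure of eigenvalues of the sum of rank one matrices with log-concave distribution, *Studia Math.* 195 (2009), 11–29.

[16] K. Sato, *Lévy processes and infinitely divisible distributions*, Cambridge University Press, 1999.

[17] I. Zakharevich, A generalization of Wigner's law, *Comm. Math. Phys.* 268 (2006), 403–414.
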